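\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\lex}{lex}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title[Semilinear Expansions of Affine Addition]{Constraint Satisfaction and Semilinear Expansions of Affine Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation over the rationals or the reals is semilinear if it is a Boolean combination of rational half-spaces. Jonsson and Thapper proved that the constraint satisfaction problem (CSP) of a finite set of semilinear relations is in P or NP-complete whenever the set contains addition. They asked for a classification in which addition is weakened to $A_+=\{(a,b,c,d)\mid a-b+c=d\}$, and whether the tractable cases can be recognised. We answer both questions. The dichotomy holds in the presence of $A_+$, and hence in the presence of any one linear equation in three or more variables. The border is given by a geometric condition on limits of affine images of the relations, and testing this condition is coNP-complete. We also prove a dichotomy for linear optimisation over the same class of languages.
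\end{abstract}

\maketitle

\section{Introduction}

A relation $R\subseteq\Q^n$ is \emph{semilinear} if it is a Boolean combination of half-spaces with rational coefficients. A finite set $\Gamma$ of such relations, called a \emph{constraint language}, determines two computational problems. In $\CSP(\Gamma)$, we ask whether a conjunction of constraints over $\Gamma$ has a solution. In $\Opt(\Gamma)$, we maximise a linear function over the solutions. Linear programming corresponds to $\Gamma=\{R_+,\le,\{1\}\}$, where $R_+=\{(x,y,z)\mid x+y=z\}$.

Bodirsky, Jonsson, and von Oertzen~\cite{BJO} classified both problems for the languages that contain these three relations. The most general extension of their result that we know of is the following.

\begin{theorem}[Jonsson and Thapper~\cite{JT}]\label{thm:JT}
Let $\Gamma$ be a semilinear constraint language with $R_+\in\Gamma$.
\begin{enumerate}
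\item $\CSP(\Gamma)$ is in P or NP-complete.
\item If also $\{1\}\in\Gamma$, then $\Opt(\Gamma)$ is polynomial-time solvable or NP-hard.
\end{enumerate}
\end{theorem}

Two questions are left open in~\cite[Section~8]{JT}. The first concerns \emph{affine addition},
\[A_+=\{(a,b,c,d)\mid a-b+c=d\},\]
a relaxation of $R_+$ suggested by Bodirsky. It is addition without an origin: it has a primitive positive (pp) definition from $R_+$, but the converse fails. Theorem~\ref{thm:JT} covers the CSPs of languages that contain $A_+$ and a constant, and the question is what happens when no constant is available. One cannot simply add a constant, since every choice may turn a tractable problem into a hard one (Example~\ref{ex}). We prove the following.

\begin{theorem}\label{thm:super}
Let $\Gamma$ be a semilinear constraint language from which $A_+$ is pp-definable. This holds, in particular, if $\Gamma$ contains a linear equation in which at least three variables have non-zero coefficients.
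\begin{enumerate}
\item $\CSP(\Gamma)$ is in P or NP-complete.
\item $\Opt(\Gamma)$ is polynomial-time solvable or NP-hard.
\end{enumerate}
\end{theorem}

This generalises both parts of Theorem~\ref{thm:JT}, and the second part is new even for languages containing $R_+$.

The border has a short description. Apply the map $x\mapsto ax+b$ to all relations of $\Gamma$, and let $(a,b)$ move along a curve. The relations then converge pointwise to a new language, which we call a \emph{limit} of $\Gamma$. We show that $\CSP(\Gamma)$ is in P if a constant assignment satisfies all non-empty relations, or if $\Gamma$ has the same satisfiable instances as a limit that belongs to one of the two tractable classes of~\cite{BJO,JT}. In all other cases it is NP-complete (Theorem~\ref{thm:main}).

The second question in~\cite{JT} is the \emph{metaproblem}: can one decide on which side of the dichotomy a given language lies? This was left open already for languages containing $R_+$.

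\begin{theorem}\label{thm:meta}
Given quantifier-free definitions of the relations of a semilinear language $\Gamma$ with $A_+\in\Gamma$, it is coNP-complete to decide whether $\Gamma$ satisfies the tractability condition of Theorem~\ref{thm:main}. The problem remains coNP-complete when $R_+\in\Gamma$.
\end{theorem}

We use the algorithms of~\cite{BJO,JT}, but not their hardness results. Several of our ideas have predecessors. Limits generalise the cones of~\cite[Section~5.2]{JT}, and reductions from Boolean problems with approximate truth values are used in~\cite[Section~4]{JT}. Bodirsky, Martin, Mamino, and Mottet~\cite{BMMM} classify expansions of $(\mathbb Z;+)$. They construct cores by rescaling formulas, and they reduce from 1-in-3-SAT with a variable in the role of the unit; we adapt both devices. The covering sequences and good pairs defined below are finitary substitutes for endomorphisms and polymorphisms of a saturated extension, which are the tools of~\cite{BHM,BMM,Pieper}.

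Section~\ref{sec:prel} fixes notation. In Section~\ref{sec:limits}, we introduce limits and show that every language has an equivalent limit that is rigid. Sections~\ref{sec:tract} and~\ref{sec:hard} treat tractability and hardness, and Section~\ref{sec:main} combines them into the first part of Theorem~\ref{thm:super}. The second part is proved in Section~\ref{sec:opt}, and Theorem~\ref{thm:meta} in Section~\ref{sec:meta}. We close with some remaining problems.

\section{Preliminaries}\label{sec:prel}

\subsection{Constraint satisfaction problems}

All languages are finite and semilinear, and empty relations are allowed. A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, and $\langle\Gamma\rangle$ is the set of relations that such formulas define from $\Gamma$. An instance of $\CSP(\Gamma)$ is a pp-sentence. An instance of $\Opt(\Gamma)$ also includes a linear function of the variables. The task is to report that there is no solution, or that the function is unbounded above, or else to give its supremum and say whether it is attained. Adding a relation from $\langle\Gamma\rangle$ to $\Gamma$ changes neither problem, up to polynomial-time reductions.

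We regard a language as an indexed family. If $\Gamma$ and $\Delta$ have the same signature, then $R^\Delta$ is the relation of $\Delta$ that corresponds to $R\in\Gamma$. We write $\Gamma\le\Delta$ if $R\subseteq R^\Delta$ for all $R\in\Gamma$. The two languages are \emph{equivalent} if they have the same satisfiable instances.

Let $\one=(1,\dots,1)$. A language is \emph{constant-valid} if there is a $z\in\Q$ such that every non-empty relation contains $z\one$. Both the emptiness of a relation and constant-validity can be expressed by instances, so equivalent languages agree on them.

The letter $F$ always denotes a finite subset of $\Q$, and $R|_F$ is the set of tuples of $R$ with all entries in $F$. We fix a chain $F_1\subseteq F_2\subseteq\cdots$ with union $\Q$.

\subsection{Semilinear relations}

We call first-order formulas over $(\Q;+,<,1)$ \emph{linear}, and allow rational coefficients in them. Linear formulas define exactly the semilinear relations, a linear sentence holds in $\Q$ if and only if it holds in $\R$, and any fixed number of quantifiers can be eliminated in polynomial time~\cite{FR}. In particular, our results hold equally over $\R$. The truth of existential linear sentences is in NP, since one can guess the sign of each term and solve a linear program. Hence $\CSP(\Gamma)$ is in NP.

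A \emph{presentation} of $\Gamma$ assigns to each $R\in\Gamma$ a finite index set $I_R$, and to each $i\in I_R$ a rational linear form $\ell_i$ and a \emph{threshold} $c_i\in\Q$. We require that membership of $t$ in $R$ depends only on the signs of the numbers $\ell_i(t)-c_i$, $i\in I_R$. The \emph{rule} of $R$ says which sign vectors are accepted. Let $I$ be the disjoint union of the sets $I_R$. We call $|I|$ the \emph{size} of the presentation, and put
\[c=(c_i)_{i\in I},\qquad s=(\ell_i(\one))_{i\in I},\qquad \theta(a,b)=ac+bs\quad\text{for }(a,b)\in\Q^2.\]

Maps $\Q\to\Q$ act on tuples coordinatewise, and hence on relations and languages. Let $G$ be the group of maps $x\mapsto ax+b$ with rational $a>0$ and $b$. We identify such a map with the point $(a,b)$, and call $a$ its \emph{slope}. For $g=(a,b)\in G$, we have $\ell_i(g^{-1}t)-c_i=(\ell_i(t)-\theta_i(g))/a$. Therefore,
\begin{equation}\label{eq:rule}
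t\in gR\iff\text{the signs of }\ell_i(t)-\theta_i(g),\ i\in I_R,\text{ obey the rule of }R.
\end{equation}
This is a semilinear condition on $(t,g)$. Note also that $\theta(gh)=a\theta(h)+bs$ for $h\in G$.

\subsection{Affine addition}

\begin{lemma}\label{lem:aff}
\leavevmode
\begin{enumerate}
\item Let $E$ be defined by $r_1x_1+\dots+r_nx_n=r$, where $r_1r_2r_3\ne0$. Then $A_+\in\langle\{E\}\rangle$.
\item If $r_1+\dots+r_n=1$, then $y=r_1x_1+\dots+r_nx_n$ has a pp-definition from $A_+$ that can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar y$ be a tuple of $n-3$ variables, and consider
\[\exists u,v,w,w',\bar y\,.\ E(a,u,w,\bar y)\wedge E(b,v,w,\bar y)\wedge E(d,u,w',\bar y)\wedge E(c,v,w',\bar y).\]
The formula implies $r_1(a-b)=r_2(v-u)=r_1(d-c)$. Conversely, if $a-b=d-c$, then choose $u,v$ satisfying these equalities, choose any $\bar y$, and solve for $w$ and $w'$.

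(2) The equation is a homogeneous equation in $y-x_1$ and the differences $x_j-x_1$. Homogeneous equations have pp-definitions from $R_+$ that are computable in polynomial time~\cite[Lemma~4.3]{Horn}. Replace each $R_+(p,q,r)$ in such a definition by $A_+(p,x_1,q,r)$, which is addition with origin $x_1$.
\end{proof}

Thus, when $A_+\in\Gamma$, we may use affine combinations of variables as arguments of constraints. For example, if $o,e$ are variables and $t$ is a rational tuple, then $R(o\one+(e-o)t)$ says that the affine map with $0\mapsto o$ and $1\mapsto e$ sends $t$ into $R$.

\section{Limits}\label{sec:limits}

\begin{definition}
A semilinear language $\Delta$ is a \emph{limit} of $\Gamma$ if, for every $F$, there is a $g\in G$ such that $R^\Delta|_F=(gR)|_F$ for all $R\in\Gamma$. It is an \emph{outer limit} if, moreover, $\Gamma\le\Delta$.
\end{definition}

An instance that is satisfiable in a limit of $\Gamma$ is satisfiable in $\Gamma$: take $F$ to be the range of a solution and apply $g^{-1}$. Hence $\Gamma$ is equivalent to each of its outer limits. Every language is an outer limit of itself. If $\Delta'$ agrees with $h\Delta$ on $F$, and $\Delta$ agrees with $g\Gamma$ on $h^{-1}F$, then $\Delta'$ agrees with $hg\Gamma$ on $F$. So an (outer) limit of an (outer) limit is an (outer) limit. Finally, $gA_+=A_+$ for all $g\in G$, so $A_+$ is unchanged in every limit.

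\subsection{Limits along curves}

A \emph{curve} is a triple $\gamma=(u,v,w)$ of points of $\Q^2$. For rational $\eps>0$, we put
\[\gamma(\eps)=u/\eps+v+\eps w.\]
The curve is \emph{admissible} if $\gamma(\eps)\in G$ for all sufficiently small $\eps$. In that case, let $R^\gamma$ consist of the tuples that lie in $\gamma(\eps)R$ for all sufficiently small $\eps$, and let $\Gamma^\gamma=\{R^\gamma\mid R\in\Gamma\}$.

Write $\lex(x,y,z)$ for the sign of the first non-zero entry of $(x,y,z)$, or $0$ if there is none. By~\eqref{eq:rule}, $t\in R^\gamma$ if and only if the signs
\begin{equation}\label{eq:lex}
\lex\bigl(-\theta_i(u),\ \ell_i(t)-\theta_i(v),\ -\theta_i(w)\bigr),\qquad i\in I_R,
\end{equation}
obey the rule of $R$. It follows that $\Gamma^\gamma$ is a limit of $\Gamma$. It has a presentation that keeps only the forms $\ell_i$ with $\theta_i(u)=0$, and gives them the thresholds $\theta_i(v)$.

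The next lemma supplies curves. It is an elementary semilinear relative of results on definable types and cofinal curves in o-minimal structures~\cite{MS,ATW}. A family of sets has the \emph{finite intersection property} if any finitely many members have a common point.

\begin{lemma}\label{lem:curve}
Let $W\subseteq\Q^m\times\Q^2$ be semilinear, and suppose that the sets $W_t=\{x\mid(t,x)\in W\}$, $t\in\Q^m$, have the finite intersection property. Then there is a curve $\gamma$ such that, for each $t$, we have $\gamma(\eps)\in W_t$ for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
Membership of $(t,x)$ in $W$ is given by a rule on the signs of finitely many terms $\psi_j(x)-\chi_j(t)$, with $\psi_j$ linear and $\chi_j$ affine. The conclusion says that there are $u,v,w$ such that, for all $t$, the signs $\lex(\psi_j(u),\psi_j(v)-\chi_j(t),\psi_j(w))$ obey this rule. This is a linear sentence. For each $N$, so is the statement that any $N$ of the sets $W_t$ meet. We may therefore work over $\R$.

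Take an ultrafilter $\mathcal U$ on $\R^2$ that contains $W_t$ for all $t\in\R^m$. Each real linear form $\psi$ on $\R^2$ has a limit in $[-\infty,\infty]$ along $\mathcal U$. The forms with a finite limit constitute a vector space $V$, on which the limit is linear. Choose $v\in\R^2$ with $\psi(v)=\lim\psi$ for all $\psi\in V$. Let $\pi$ be a linear projection of $\R^2$ onto the common kernel of the forms in $V$. For every $\psi$, the form $\psi-\psi\circ\pi$ vanishes on this kernel, and so belongs to $V$. Hence, if $\psi\notin V$, then $\psi\circ\pi$ has the same infinite limit as $\psi$.

Every real function on $\R^2$ has constant sign on some member of $\mathcal U$; call this its \emph{typical} sign. Choose a point $x_0$ at which all the functions $\psi_j(\pi x)$ and $\psi_j(x-v)$ take their typical signs. Put $u=\pi x_0$ and $w=x_0-v$. For every $r\in\R$, the typical sign of $\psi_j(x)-r$ is then
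\[\lex(\psi_j(u),\psi_j(v)-r,\psi_j(w)).\]
Indeed, if $\psi_j\notin V$, then $\psi_j(u)$ has the sign of $\lim\psi_j$. If $\psi_j\in V$, then $\psi_j(u)=0$, the second entry is the limit of $\psi_j(x)-r$, and the third entry gives the typical sign when this limit is zero. Since $W_t\in\mathcal U$, the typical signs of the terms $\psi_j(x)-\chi_j(t)$ obey the rule, as required.
\end{proof}

The lemma applies equally to finitely many semilinear families with semilinear index sets: assign $\Q^2$ to the unused indices, concatenate the indices, and intersect the sets. If the sets are contained in $G$, then the curve is admissible.

\begin{lemma}\label{lem:list}
From a presentation of $\Gamma$, one can compute in polynomial time a list of admissible curves $\gamma=(u,v,w)$, with $v\in\{(-1,0),(0,0),(1,0)\}$, such that every limit of $\Gamma$ equals $h\Gamma^\gamma$ for some $h\in G$ and some $\gamma$ on the list.
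\end{lemma}

\begin{proof}
Let $\Delta$ be a limit. Lemma~\ref{lem:curve}, applied to the sets $\{g\in G\mid t\in gR\Leftrightarrow t\in R^\Delta\}$, gives an admissible curve $(u,v,w)$ along which the limit is $\Delta$. Applying $(\alpha,\beta)\in G$ to $\Delta$ amounts to replacing the curve by $(\alpha u,\alpha v+(0,\beta),\alpha w)$, so $v$ can be normalised as stated.

By~\eqref{eq:lex}, the limit and the admissibility of the curve depend on $u$ and $w$ only through the signs that the forms $\theta_i$ and the first coordinate take at these points. These forms define at most $|I|+1$ lines through the origin of the plane. It suffices to let $u$ and $w$ range over the origin and one point from each resulting ray and sector.
\end{proof}

\subsection{Rigid languages}

For a language $\Delta$, let
\[G_F=\{g\in G\mid R|_F\subseteq gR\text{ for all }R\in\Delta\}.\]
These sets contain the identity and shrink as $F$ grows. If $g\in G_F$ and $h\in G_{g^{-1}F}$, then $gh\in G_F$. A sequence $(g_n)$ in $G$ is \emph{covering} if, for every $F$, we have $g_n\in G_F$ for all large $n$.

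\begin{definition}
A language $\Delta$ is \emph{rigid} if it has a presentation for which every covering sequence $(g_n)$ satisfies:
\begin{itemize}
\item[(R1)] $\theta(g_n)\to c$; and
\item[(R2)] if $R\in\Delta$ and $t\in g_nR$ for infinitely many $n$, then $t\in R$.
\end{itemize}
\end{definition}

Rigid languages play the part that cores play over finite domains.

\begin{theorem}\label{thm:rigid}
Every semilinear language $\Gamma$ has a rigid outer limit.
\end{theorem}

\begin{proof}
Call a presentation \emph{central} if $c=zs$ for some $z\in\Q$. Among all presentations of outer limits of $\Gamma$, choose one of least size, and choose it to be central if this is possible at that size. Only finitely many languages can be presented with the chosen forms and thresholds. Among those that are outer limits of $\Gamma$, let $\Delta$ be maximal under $\le$. We show that $\Delta$ is rigid. Recall that outer limits of $\Delta$ are outer limits of $\Gamma$.

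\medskip\noindent\emph{Step 1: some $\theta(G_F)$ is bounded.}
Otherwise, since the sets $G_F$ shrink as $F$ grows, there is an $i$ such that $\theta_i$ is unbounded on every $G_F$. Then the sets
\begin{equation}\label{eq:fam}
\{g\in G\mid t\in gR\},\qquad R\in\Delta,\ t\in R,
\end{equation}
together with the sets $\{g\in G\mid|\theta_i(g)|>r\}$, $r\in\Q$, have the finite intersection property. Lemma~\ref{lem:curve} gives an admissible curve $\gamma=(u,v,w)$ with $\Delta\le\Delta^\gamma$ and $\theta_i(u)\ne0$. So the outer limit $\Delta^\gamma$ has a smaller presentation, a contradiction.

\medskip\noindent\emph{Step 2: (R1) holds.}
Let $K=\bigcap_F\overline{\theta(G_F)}$, with closures taken in $\R^I$. This set is bounded and contains $c$. For a covering sequence $(g_n)$, the sequence $\theta(g_n)$ is bounded and has all its accumulation points in $K$. It therefore suffices to show that $K=\{c\}$.

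Let $c'\in K$, and choose $g_n=(a_n,b_n)\in G_{F_n}$ with $\theta(g_n)\to c'$. If the presentation is central, with $c=zs$, then replace $g_n$ by $(1,(a_n-1)z+b_n)$. This preserves $\theta(g_n)$, and so, by~\eqref{eq:rule}, it preserves $g_n\Delta$. If the presentation is not central, then there is a linear form $\sigma$ on $\R^I$ with $\sigma(c)=1$ and $\sigma(s)=0$, and $\sigma(\theta(g))$ is the slope of $g$. In both cases, $a_n$ converges to some $a\ge0$, and $a=1$ in the central case. Consequently, $b_ns$ converges to $d=c'-ac$, and $d\in\R s$.

The map $\tau(y)=ay+d$ sends $K$ into itself. To see this, fix $y\in K$ and $F$, and let $n$ be so large that $g_n\in G_F$. There are $h\in G_{g_n^{-1}F}$ with $\theta(h)$ arbitrarily close to $y$. For these, $g_nh\in G_F$ and $\theta(g_nh)=a_n\theta(h)+b_ns$. Hence $a_ny+b_ns\in\overline{\theta(G_F)}$, and letting $n\to\infty$ gives $\tau(y)\in\overline{\theta(G_F)}$.

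Suppose that the presentation is not central. Then $\sigma(\tau^j(c))=a^j$, so $a\le1$ because $K$ is bounded. If $a<1$, then every $G_F$ contains maps of arbitrarily small slope. Apply Lemma~\ref{lem:curve} to the sets~\eqref{eq:fam} and the sets of maps in $G$ of slope less than $r$, for $r>0$. We obtain an outer limit $\Delta^\gamma$ for which the first coordinates of $u$ and $v$ vanish. Its thresholds are $\theta_i(v)=v_2s_i$, so it has a central presentation of size at most $|I|$. This contradicts our choice.

Thus $a=1$ in both cases. The points $\tau^j(c)=c+jd$ lie in the bounded set $K$, so $d=0$ and $c'=c$.

\medskip\noindent\emph{Step 3: (R2) holds.}
Let $(g_n)$ be covering, and let $t\in g_nR$ for infinitely many $n$. Pass to a subsequence along which $t\in g_nR$ always holds and each $c_i-\theta_i(g_n)$ has constant sign $\eta_i$. Consider any tuple $t'$. By (R1), the sign of $\ell_i(t')-\theta_i(g_n)$ is eventually that of $\ell_i(t')-c_i$ if this number is non-zero, and it is $\eta_i$ otherwise. So $g_n\Delta$ converges pointwise to a language $\Delta'$ that can be presented with the same forms and thresholds as $\Delta$. Since $(g_n)$ is covering, $\Delta'$ is an outer limit of $\Delta$. By maximality, $\Delta'=\Delta$, and hence $t\in R$.
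\end{proof}

\section{Tractability}\label{sec:tract}

A relation $R$ is \emph{essentially convex}~\cite{BJO} if, for all $p,q\in R$, it contains all but finitely many points of the segment from $p$ to $q$. We call $R$ \emph{essentially affine} if, for all $p,q\in R$, it contains $p+\lambda(q-p)$ for all sufficiently large $\lambda$. A language is \emph{tame} if all its relations are essentially convex, or all its relations are essentially affine. Tameness is invariant under $G$.

A \emph{bnu} is a bounded unary relation with more than one element~\cite{JT}. We rely on the following algorithms.

\begin{theorem}[\cite{BJO}; {\cite[Theorems~3, 4, and~10]{JT}}]\label{thm:alg}
Let $\Gamma$ be a semilinear language containing $R_+$ and $\{1\}$. If all relations of $\Gamma$ are essentially convex, or if $\langle\Gamma\rangle$ contains no bnu, then $\CSP(\Gamma)$ and $\Opt(\Gamma)$ are polynomial-time solvable.
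\end{theorem}

\begin{corollary}\label{cor:tame}
If $\Delta$ is tame, then $\CSP(\Delta)$ and $\Opt(\Delta)$ are polynomial-time solvable.
\end{corollary}

\begin{proof}
Affine subspaces are both essentially convex and essentially affine, so we may add $R_+$ and $\{1\}$ to $\Delta$. Being essentially affine is preserved by products, finite intersections, and projections, and thus by pp-definitions. No bnu is essentially affine. Hence Theorem~\ref{thm:alg} applies in both cases.
\end{proof}

\section{NP-hardness}\label{sec:hard}

Throughout this section, $\Delta$ is a rigid language and $\Sigma$ is a subfamily of $\Delta$. For the decision problem we will take $\Sigma=\Delta$; the extra generality is for optimisation. We first show that if $\Sigma$ is not tame, then any way of mixing its tuples affinely is close to a projection. We then turn this into a reduction.

\begin{definition}
Let $g$ be a non-constant affine map of $\Q$, possibly decreasing, and let $\lambda\in\Q$. The pair $(g,\lambda)$ is \emph{$F$-good} if
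\begin{itemize}
\item $R|_F\subseteq gR$ for all $R\in\Delta$; and
\item $p+\lambda(q-p)\in gR$ for all $R\in\Sigma$ and $p,q\in R|_F$.
\end{itemize}
\end{definition}

An $F$-good pair is also good for every subset of $F$.

\begin{lemma}\label{lem:comp}
If $(g,\lambda)$ is $F$-good, then so are $(g,1)$ and $(g,1-\lambda)$. Moreover, there is a finite set $F'$ such that $(gh,\lambda\mu)$ is $F$-good whenever $(h,\mu)$ is $F'$-good.
\end{lemma}

\begin{proof}
The claim about $(g,1)$ follows from the first condition, and the claim about $(g,1-\lambda)$ follows by exchanging $p$ and $q$. Let $F'=g^{-1}\{x+\lambda(y-x)\mid x,y\in F\}$, and let $(h,\mu)$ be $F'$-good. For $R\in\Delta$ and $p\in R|_F$, we have $p'=g^{-1}p\in R|_{F'}\subseteq hR$, so $p\in ghR$. If $R\in\Sigma$ and $q\in R|_F$, then also $q'=g^{-1}(p+\lambda(q-p))\in R|_{F'}$. Therefore,
\[g^{-1}(p+\lambda\mu(q-p))=p'+\mu(q'-p')\in hR.\qedhere\]
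\end{proof}

Let $J=(-\frac13,\frac13)\cup(\frac23,\frac43)$.

\begin{lemma}\label{lem:gap}
If $\Sigma$ is not tame, then there is an $F$ such that every $F$-good pair $(g,\lambda)$ has $\lambda\in J$.
\end{lemma}

\begin{proof}
Assume that every $F$ has a good pair $(g,\lambda)$ with $\lambda\notin J$. We show that $\Sigma$ is tame.

First, we may require that $g\in G$. Suppose that this fails for some $F$. Take an $F$-good pair $(g,\lambda)$ with $\lambda\notin J$, the set $F'$ from Lemma~\ref{lem:comp}, and an $(F\cup F')$-good pair $(h,\mu)$ with $\mu\notin J$. Both $g$ and $h$ must be decreasing. But $(h,1)$ is $F'$-good, so $(gh,\lambda)$ is $F$-good with $gh\in G$, a contradiction.

Let $\Lambda_F$ be the set of $\lambda$ such that $(g,\lambda)$ is $F$-good for some $g\in G$, and let $\Lambda=\bigcap_F\overline{\Lambda_F}\subseteq\R$. By Lemma~\ref{lem:comp}, all these sets are invariant under $\lambda\mapsto1-\lambda$. The same lemma shows that each $\lambda\in\Lambda_F$ satisfies $\lambda\Lambda_{F'}\subseteq\Lambda_F$ for some $F'$, and hence $\lambda\Lambda\subseteq\overline{\Lambda_F}$. It follows that $\Lambda$ is closed under multiplication.

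We claim that one of the following holds:
\begin{itemize}
\item[(a)] every $\Lambda_F$ is unbounded above; or
\item[(b)] $\Lambda=[0,1]$.
\end{itemize}
If (a) fails, then some $\Lambda_F$ is bounded, by symmetry. The closed sets $\overline{\Lambda_{F_n}}\setminus J$ are non-empty, nested, and eventually bounded, so $\Lambda$ has an element $\lambda\notin J$. Since $\Lambda$ is bounded and closed under powers, it has no element above $1$, and by symmetry none below $0$. Thus $\frac13\le\lambda\le\frac23$. For each $j\geq1$, the powers of $1-\lambda^j$ belong to $\Lambda$, and they decrease from $1-\lambda^j$ towards $0$ in steps of at most $\lambda^j$. As $\Lambda$ is closed, (b) follows.

Now fix $R\in\Sigma$ and $p,q\in R$, and put $r(y)=p+y(q-p)$. Consider the affine functions $y\mapsto\ell_i(r(y))-c_i$ for $i\in I_R$. Let $Z$ be the finite set of zeros of those that are not constant. In case (a), let $\lambda$ be any rational larger than all elements of $Z$, and choose $F_n$-good pairs $(g_n,\lambda_n)$ with $g_n\in G$ and $\lambda_n\to+\infty$. In case (b), let $\lambda$ be any rational in $[0,1]\setminus Z$, and choose such pairs with $\lambda_n\to\lambda$.

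The sequence $(g_n)$ is covering, so $\theta(g_n)\to c$ by (R1). For $i\in I_R$, compare
\[\ell_i(r(\lambda_n))-\theta_i(g_n)\qquad\text{and}\qquad\ell_i(r(\lambda))-\theta_i(g_n).\]
If $\ell_i(r(y))$ is constant in $y$, then these numbers are equal. Otherwise, for large $n$, both have the sign of the non-zero number $\ell_i(r(\lambda))-c_i$. We have $r(\lambda_n)\in g_nR$ for large $n$, so~\eqref{eq:rule} gives $r(\lambda)\in g_nR$ for large $n$. By (R2), $r(\lambda)\in R$.

Hence all relations of $\Sigma$ are essentially affine in case (a), and all are essentially convex in case (b).
\end{proof}

We reduce from the NP-complete problem \emph{positive 1-in-3-SAT}~\cite{Schaefer}. An instance is a non-empty set of triples of Boolean variables, and exactly one variable of each triple must be true.

\begin{lemma}\label{lem:red}
Suppose that $A_+\in\Sigma$, and let $F$ contain a set as in Lemma~\ref{lem:gap}. From an instance $\Psi$ of positive 1-in-3-SAT, one can compute in polynomial time an instance $\Phi$ of $\CSP(\Sigma)$, with distinguished variables $o$ and $e$, such that the following hold.
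\begin{enumerate}
\item If $\Psi$ is satisfiable, then $\Phi$ has a solution with $o=0$ and $e=1$.
\item For every solution of $\Phi$, the map $h(y)=o+(e-o)y$ sends $R|_F$ into $R$ for all $R\in\Sigma$.
\item If, for some solution of $\Phi$, the map $h$ is non-constant and sends $R|_F$ into $R$ for all $R\in\Delta$, then $\Psi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:aff}, the following relation has a pp-definition from $\Sigma$, which does not depend on $\Psi$:
\[M(o,e,x)\equiv\bigwedge_{R\in\Sigma}\ \bigwedge_{p,q\in R|_F}R\bigl(o\one+(e-o)p+(x-o)(q-p)\bigr).\]
Let $\Phi$ consist of $M(o,e,x)$ for each variable $x$ of $\Psi$, and of the equation $z=2o+e-x-y$ for each triple $(x,y,z)$.

Both $M(0,1,0)$ and $M(0,1,1)$ hold, which gives (1). The conjuncts with $p=q$ give (2). For (3), write the value of each variable $x$ of $\Psi$ as $h(\lambda_x)$. Then $M(o,e,x)$ says that $h(p+\lambda_x(q-p))\in R$ for all $R\in\Sigma$ and $p,q\in R|_F$. So $(h^{-1},\lambda_x)$ is $F$-good, and $\lambda_x\in J$. For each triple, the equation becomes $\lambda_x+\lambda_y+\lambda_z=1$. Rounding to the nearest of $0$ and $1$ changes each term by less than $\frac13$, so the rounded values still sum to $1$. They form a solution of $\Psi$.
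\end{proof}

\section{Semilinear expansions of $\{A_+\}$}\label{sec:main}

By Lemma~\ref{lem:aff}, it suffices to prove Theorem~\ref{thm:super} for languages that contain $A_+$. The next theorem gives its first part.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a semilinear language with $A_+\in\Gamma$. The problem $\CSP(\Gamma)$ is in P if
\begin{itemize}
\item $\Gamma$ is constant-valid; or
\item $\Gamma$ is equivalent to a tame limit of $\Gamma$.
\end{itemize}
In all other cases, it is NP-complete.
\end{theorem}

\begin{proof}
In the first case, an instance is satisfiable unless it uses an empty relation. The second case follows from Corollary~\ref{cor:tame}.

Assume that neither case applies, and let $\Delta$ be a rigid outer limit of $\Gamma$, given by Theorem~\ref{thm:rigid}. Then $\Delta$ contains $A_+$ and is equivalent to $\Gamma$. So it is neither tame nor constant-valid. Take $\Sigma=\Delta$ and a set $F$ as in Lemma~\ref{lem:gap}. Enlarge $F$ so that $R|_F\ne\emptyset$ for every non-empty $R\in\Delta$. A constant map cannot send $R|_F$ into $R$ for all $R\in\Delta$, as $\Delta$ would then be constant-valid. By Lemma~\ref{lem:red}, $\Phi$ is therefore satisfiable if and only if $\Psi$ is. Hence $\CSP(\Delta)$, and with it $\CSP(\Gamma)$, is NP-hard.
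\end{proof}

\begin{example}\label{ex}
Let $\Gamma$ consist of $A_+$, the relation $y=x+1$, the intervals $(-\infty,0)$ and $[0,\infty)$, and
\[R=\{(x,y)\mid x+y>0\}\cup\{(1,-1),(-1,1)\}.\]
This language is neither constant-valid nor tame. In the limit along the maps $x\mapsto x-\eps$, the relation $R$ becomes $x+y\ge0$ and the other relations are unchanged. This is a tame outer limit, so $\CSP(\Gamma)$ is in P.

Now add any constant $\{z\}$. Then $\{z+1\}$ is pp-definable, and by Lemma~\ref{lem:aff} so are all constants and all linear equations. The formula $R(x,-x)$ defines $\{-1,1\}$, and on this set the equation $x_1+x_2+x_3=-1$ expresses 1-in-3-SAT. So $\CSP(\Gamma\cup\{\{z\}\})$ is NP-hard for every $z$.
\end{example}

When $R_+\in\Gamma$, the condition becomes particularly simple. For a curve from Lemma~\ref{lem:list}, the relation $R_+^\gamma$ is empty unless $\gamma(\eps)$ has second coordinate $0$ for all $\eps$. By~\eqref{eq:lex}, only five limits then need to be examined: those along $x\mapsto ax$ with $a=\eps$, $1-\eps$, $1$, $1+\eps$, and $1/\eps$.

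\section{Optimisation}\label{sec:opt}

A tractable CSP can have an NP-hard optimisation problem, already when $R_+\in\Gamma$~\cite[Section~6]{JT}. A further condition is therefore needed.

A \emph{bound} is a relation $B$ defined by $\ell\ge\kappa$ or by $\ell>\kappa$, where $\kappa\in\Q$ and $\ell$ is one of the forms $x$, $-x$, and $x-y$. A \emph{$B$-instance} is an instance of $\CSP(\Gamma)$ together with exactly one $B$-constraint. We call $B$ \emph{redundant} if every $B$-instance that is satisfiable without its $B$-constraint is also satisfiable with it. We write $(\Gamma,B)$ for the language $\Gamma$ extended by $B$.

\begin{lemma}\label{lem:redundant}
For a fixed language $\Gamma$ with $A_+\in\Gamma$, one can decide in polynomial time whether a given bound $B$ is redundant.
\end{lemma}

\begin{proof}
The bound is redundant if and only if, for every tuple $p$ of the arity of $B$ and every $F$, some affine map $h$ sends $p$ into $B$ and $R|_F$ into $R$ for all $R\in\Gamma$. For sufficiency, apply $h$ to a solution of the instance without its $B$-constraint. For necessity, consider the $B$-instance with the constraints $R(o\one+(e-o)t)$, for $R\in\Gamma$ and $t\in R|_F$, and $B(o\one+(e-o)p)$. Without the last constraint, it is solved by $o=0$, $e=1$.

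Fix $p$. If maps $h$ exist for all $F$, then they can be chosen with slopes of one common sign, since the requirement grows stronger with $F$. Slope zero means that some $z\one$ lies in $B$ and in every non-empty relation of $\Gamma$. By Lemma~\ref{lem:curve}, applied to $h^{-1}$, positive slope means that some admissible curve $\gamma$ has $\Gamma\le\Gamma^\gamma$ and $p\in B^\gamma$. In the same way, negative slope means that some admissible $\gamma$ has $-\Gamma\le\Gamma^\gamma$ and $-p\in B^\gamma$. By~\eqref{eq:lex}, redundancy is thus expressed by a linear sentence that has $\kappa$ among its coefficients and whose number of quantifiers depends only on $\Gamma$.
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:super}.

\begin{theorem}\label{thm:opt}
Let $\Gamma$ be a semilinear language with $A_+\in\Gamma$. The problem $\Opt(\Gamma)$ is polynomial-time solvable if both of the following hold:
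\begin{itemize}
\item $\Gamma$ satisfies the tractability condition of Theorem~\ref{thm:main}; and
\item for every bound $B$ that is not redundant, $(\Gamma,B)$ has an outer limit $(\Delta,B')$ with $\Delta$ tame.
\end{itemize}
In all other cases, it is NP-hard.
\end{theorem}

\begin{proof}
Assume that both conditions hold. We first decide $B$-instances in polynomial time, with $B$ as part of the input. If $B$ is redundant, which Lemma~\ref{lem:redundant} detects, then we delete the $B$-constraint and use Theorem~\ref{thm:main}.

Otherwise, we compute the list of Lemma~\ref{lem:list} for $(\Gamma,B)$. By~\eqref{eq:lex}, the languages $\Gamma^\gamma$ that occur come from a finite set that does not depend on $B$, and each $B^\gamma$ is a bound, empty, or full. For each $\gamma$ with $\Gamma^\gamma$ tame, we decide the instance over $(\Gamma^\gamma,B^\gamma)$, using the algorithm for $\Opt(\Gamma^\gamma)$ from Corollary~\ref{cor:tame}. We accept if one of the answers is positive. An accepted instance is satisfiable, since it is satisfiable in a limit. A satisfiable instance is accepted, since the outer limit $(\Delta,B')$ occurs on the list up to the action of $G$.

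Now let $f=\sum r_jx_j$ be an objective function, and put $\rho=\sum r_j$. By Lemma~\ref{lem:aff}, we can introduce a variable $y=f/\rho$ if $\rho\ne0$, and $y=x_1+f$ if $\rho=0$. A condition $f\ge\kappa$ then becomes a bound on $y$ or on $(y,x_1)$. So we can test in polynomial time whether some solution satisfies it.

The solution set is a finite union of sets, each defined by a system of strict and non-strict inequalities of polynomial size. Hence a finite supremum of $f$ is a rational of polynomial size. One test detects unboundedness. Otherwise, binary search and continued fractions determine the supremum (see~\cite[Chapters~6 and~10]{Schrijver}), and a last test tells whether it is attained.

\medskip

We turn to hardness. If the first condition fails, then already $\CSP(\Gamma)$ is NP-hard. Assume that the second condition fails for a bound $B$ with form $\ell$. An answer to $\Opt(\Gamma)$ with objective $\ell$ decides a $B$-instance, so it suffices to show that deciding $B$-instances is NP-hard.

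Let $(\Delta,B')$ be a rigid outer limit of $(\Gamma,B)$. Then $\Delta$ is not tame. Moreover, $\Delta$ is equivalent to $\Gamma$, and $(\Delta,B')$ is equivalent to $(\Gamma,B)$. So some unsatisfiable $B'$-instance over $\Delta$ has a solution $\xi$ once its $B'$-constraint is deleted. Let $p\notin B'$ be the tuple that $\xi$ assigns to this constraint. As $B'$ is neither empty nor full, Lemma~\ref{lem:list} and~\eqref{eq:lex} show that it is a bound with form $\ell$.

Apply Section~\ref{sec:hard} to the rigid language $(\Delta,B')$ and its subfamily $\Sigma=\Delta$. Choose $F$ as in Lemma~\ref{lem:gap}, and enlarge it so that it contains the values of $\xi$ and $B'|_F\ne\emptyset$. Let $t\in B'|_F$ minimise $\ell$. To the instance $\Phi$ of Lemma~\ref{lem:red}, add the single constraint $B'(o\one+(e-o)t)$. If $\Psi$ is satisfiable, then the new instance has a solution with $o=0$ and $e=1$.

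Conversely, take a solution of the new instance. Its map $h$ sends $R|_F$ into $R$ for all $R\in\Delta$, and $h(t)\in B'$. Suppose that the slope of $h$ is at most $0$. From $\ell(p)<\ell(t)$ we get $\ell(h(p))\ge\ell(h(t))$, so $h(p)\in B'$. Then $h\circ\xi$ solves the unsatisfiable instance above, which is absurd. Hence $h$ is increasing, and by the choice of $t$ it sends all of $B'|_F$ into $B'$. By Lemma~\ref{lem:red}(3), $\Psi$ is satisfiable.
\end{proof}

\section{The metaproblem}\label{sec:meta}

Lemma~\ref{lem:list} leaves polynomially many limits to examine. The main task is to test whether a tame one is equivalent to $\Gamma$, and we do this with a Helly-type lemma.

We use the following consequence of~\cite[Lemma~7]{JT}: if two essentially affine semilinear sets have the same non-empty affine hull, then so does their intersection. (That lemma assumes that neither set pp-defines a bnu with the help of linear equations. This holds by the proof of Corollary~\ref{cor:tame}.)

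\begin{lemma}\label{lem:helly}
Let $S_1,\dots,S_m\subseteq\Q^2$ be semilinear, and either all essentially convex or all essentially affine. If their intersection is empty, then at most six of them have empty intersection.
\end{lemma}

\begin{proof}
Let $A\subseteq\Q^2$ be an affine subspace of dimension $d\ge0$. We claim that there are at most $d+1$ of the sets whose common intersection with $A$ lies in a proper, possibly empty, affine subspace of $A$. Applying the claim to $\Q^2$, and then to the subspaces it produces, uses at most $3+2+1$ sets.

If some $S_j\cap A$ does not span $A$, then $S_j$ alone will do. Assume that they all span $A$. In the essentially affine case, their intersection would span $A$, so we are in the essentially convex case. The closure $C_j$ of $S_j\cap A$ is then convex. Also, $C_j\setminus S_j$ lies in finitely many proper subspaces of $A$, since membership in $S_j$ is locally constant away from such a union. So the interiors of the sets $C_j$ in $A$ have no common point. By Helly's theorem, which holds over $\Q$, at most $d+1$ of these interiors have no common point. The corresponding sets $C_j$ intersect in a convex set with empty interior, and such a set lies in a proper subspace.
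\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
The input formulas give a presentation of $\Gamma$. Universal linear sentences can be decided in coNP, and coNP is closed under conjunctions and disjunctions of polynomially many tests.

\medskip\noindent\emph{Constant-validity.}
The numbers $c_i/s_i$ with $s_i\ne0$ cut $\Q$ into points and intervals, and it suffices to try one $z$ from each. For each $z$, the statement that every relation is empty or contains $z\one$ is universal.

\medskip\noindent\emph{Tameness.}
For the second case of Theorem~\ref{thm:main}, it suffices to examine the languages $\Delta=\Gamma^\gamma$ from Lemma~\ref{lem:list}. By~\eqref{eq:lex}, their defining formulas can be computed in polynomial time.

A semilinear relation $R$ is essentially convex if and only if, for all $p,q\in R$, it contains $\frac12(p+q)+\eps(q-p)$ for all sufficiently small $\eps>0$. Necessity is clear. If $R$ is not essentially convex, then some line contains an open interval that is disjoint from $R$ and lies between two points of $R$. Take such an interval maximal. There are points $p,q\in R$ on the line that are arbitrarily close to its two ends, and their midpoint then lies in the interval. This proves sufficiency.

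For small $\eps$, the sign of an affine function at $\frac12(p+q)+\eps(q-p)$ is given by a lexicographic condition that is linear in $p$ and $q$. The same is true at $p+(q-p)/\eps$. So essential convexity and essential affinity are both expressed by universal linear sentences of polynomial size.

\medskip\noindent\emph{Equivalence.}
Let $\Delta$ be a tame limit. For $R\in\Gamma$ and $t\in R$, put
\[S_{R,t}=\{(a,b)\in\Q^2\mid at+b\one\in R^\Delta\}.\]
We claim that $\Gamma$ and $\Delta$ are equivalent if and only if these sets have the finite intersection property. If they have it, then any solution over $\Gamma$ is sent to a solution over $\Delta$ by an affine map, and the other direction holds for every limit. Conversely, finitely many constraints $R(o\one+(e-o)t)$ with $t\in R$ are satisfied in $\Gamma$ by $o=0$, $e=1$. A solution over $\Delta$ gives the common point $(e-o,o)$.

The sets $S_{R,t}$ are preimages of relations of $\Delta$ under linear maps, so they are all essentially convex or all essentially affine. By Lemma~\ref{lem:helly}, it suffices to check that any six of them meet.

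Fix $R_1,\dots,R_6\in\Gamma$, with repetitions allowed. Distinguishing the signs of $a$, we see that the sets $S_{R_j,t_j}$ meet if and only if
\[\Bigl(\exists b\,.\bigwedge_jb\one\in R_j^\Delta\Bigr)\ \vee\ \Bigl(\exists g\in G\,.\bigwedge_jt_j\in gR_j^\Delta\Bigr)\ \vee\ \Bigl(\exists g\in G\,.\bigwedge_j-t_j\in gR_j^\Delta\Bigr).\]
By~\eqref{eq:rule}, this is a linear formula in $t_1,\dots,t_6$. It has five quantified variables, which can be eliminated in polynomial time. The statement that it holds for all $t_j\in R_j$ thus becomes a universal linear sentence of polynomial size. This completes the proof of membership in coNP.

\medskip\noindent\emph{Hardness.}
Given a propositional formula $\varphi$ in $n\geq1$ variables, let $R$ consist of $(2,\dots,2)$ and the satisfying assignments of $\varphi$ in $\{0,1\}^n$. This relation has a quantifier-free definition of polynomial size. The language $\Gamma=\{A_+,R_+,\{0\},\{1\},R\}$ is not constant-valid. If $\varphi$ is unsatisfiable, then $\Gamma$ is tame and satisfies the condition.

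If $\varphi$ is satisfiable, then $R$ is finite with at least two elements, so $\Gamma$ is not tame. Let $\Delta$ be a limit equivalent to $\Gamma$, and choose $z_0\in\{0\}^\Delta$ and $z_1\in\{1\}^\Delta$. Whenever $g\Gamma$ agrees with $\Delta$ on a set containing $z_0$ and $z_1$, we have $g(0)=z_0$ and $g(1)=z_1$. This determines $g$. Hence $\Delta=g\Gamma$, which is not tame, and the condition fails.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:super} asks for one linear equation in three variables. Lowering this number to two would remove the hypothesis altogether, because $x=y$ is always available. The resulting problem contains the classifications of finite-domain CSPs~\cite{Bulatov,Zhuk} and of temporal CSPs~\cite{BK}. Theorem~\ref{thm:rigid} and Lemma~\ref{lem:gap} do not use $A_+$, but the reduction does: without it, a pp-formula cannot force the maps under consideration to be affine.

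We have not considered integer solutions, which are partly classified in~\cite[Section~7]{JT}. Limits need not preserve integrality, so the complexity of $\CSP(\Gamma\cup\{\mathbb Z\})$ for languages containing $A_+$ would require further work.

\end{document}
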